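\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}\newcommand{\s}{\mathbf s}
\newcommand{\W}{\mathsf W}\newcommand{\og}{\overline{\gamma}}
\DeclareMathOperator{\acc}{acc}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Isomorphism types of generalized H\"ormander spaces]{Isomorphism types of generalized H\"ormander spaces of distributions:\\ webs, bases and an index obstruction}
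\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To any cone $\gamma$ in a cotangent bundle, Dabrowski attached eight nuclear spaces of distributions with wave front set controlled by $\gamma$. They have the sequential approximation property, and they are quasi-LB spaces of class $\mathfrak G$ if $\gamma$ is both $G_\delta$ and $F_\sigma$. We show that each of them is quasi-LB, webbed or Souslin exactly when $\gamma$ is $G_\delta$, and of class $\mathfrak G$ exactly when $\gamma$ is $F_\sigma$. We then classify these spaces up to isomorphism, for all manifolds, bundles and cones. The invariants are a topological degree of the cone and three Fredholm indices, and a Schauder basis exists if and only if the indices vanish. In particular H\"ormander's space $\D'_\Gamma$, for $\Gamma$ closed, always has an absolute basis in dimension at least two, while $\D'_{\{x\geq0,\,\xi>0\}}(\R)$ has no Schauder basis.
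\end{abstract}
\maketitle

\section*{Introduction}

H\"ormander's space $\D'_\Gamma$ of distributions with wave front set in a closed cone $\Gamma$ is the natural domain for pull-backs and products \cite{Ho}, and hence a standard tool of quantum field theory on curved spacetimes. Dabrowski and Brouder \cite{DB} studied it with its normal topology. To get a class stable under duality, completion and bornologification, Dabrowski \cite{D1} then allowed arbitrary cones. We first recall his result.

Let $U$ be a $\sigma$-compact manifold of dimension $d\geq1$ as in \cite{D1}, compact or not, and $E\to U$ a vector bundle of positive rank. Scalars are complex. We identify cones with subsets of the cosphere bundle $S=S^*U$. Let $DWF(u)=\bigcup_sWF_s(u)$ be the union of the Sobolev wave front sets, whose closure is $WF(u)$. Put
\begin{align*}
\D'_{\gamma,\gamma}&=\{u\in\D'(U;E):WF(u)\subset\gamma\},\\
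\D'_{\gamma,\og}&=\{u\in\D'(U;E):DWF(u)\subset\gamma\},
\end{align*}
and write $\E'$ for the versions with compact support. By \cite[Theorem 1, Proposition 34]{D1}, each of these two spaces is in duality with both $\E'_{\lambda,\lambda}$ and $\E'_{\lambda,\overline\lambda}$, where $\lambda=-\gamma^c$. The Mackey topologies give spaces of four \emph{types}: $(\D'_{\gamma,\gamma},\mathcal I)$, its completion, its bornologification, and the \emph{top} space $(\D'_{\gamma,\og},\hat{\mathcal I}^{born})$, obtained by doing both operations in either order. The same holds for $\E'$, so that a cone has eight spaces. They are nuclear, test sections are dense in them, and the bornological ones are barrelled. The theorem also states that they have the sequential approximation property (proved in \cite{D2}), and that they are quasi-LB spaces of class $\mathfrak G$ if $\gamma$ is $\mathbf\Delta^0_2$, that is, both $G_\delta$ and $F_\sigma$.

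We put these last two assertions in final form. For the second one, the answer is as follows.

\begin{theorem}\label{Webs}
Let $X$ be any of the eight spaces of a cone $\gamma$. Then
\begin{gather*}
X\text{ is quasi-LB}\iff X\text{ is webbed}\iff X\text{ is Souslin}\iff\gamma\text{ is }G_\delta,\\
X\text{ is of class }\mathfrak G\iff\gamma\text{ is }F_\sigma.
\end{gather*}
\end{theorem}

For quasi-LB spaces and class $\mathfrak G$, sufficiency is essentially in \cite[Section 7]{D1}; the new point is necessity.

The approximation property leads one to ask for a basis and a sequence space representation. We answer by a complete classification, which needs two invariants. A \emph{pair} is a locally compact separable metric space $K$ with an arbitrary subset $\gamma$. We write $(K,\gamma)\preceq(K',\gamma')$ if there is a closed set $R\subset K\times K'$ whose two projections are proper, the first one being onto $K$, such that
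$$p\in\gamma\iff p'\in\gamma'\qquad\text{for all }(p,p')\in R.$$
This is a preorder. We abbreviate it to $\gamma\preceq\gamma'$ or $K\preceq K'$, and write $\approx$ for the associated equivalence.

The second invariant uses a form of Hausdorff's residues. Put $C_0^+=\og$, $C_0^-=\overline{\gamma^c}$ and
$$C_{j+1}^+=\overline{C_j^-\cap\gamma},\qquad C_{j+1}^-=\overline{C_j^+\setminus\gamma},\qquad Z_j=C_j^+\cup C_j^-.$$
Let $n\leq m\leq\infty$ be the first indices for which $Z_n$ is compact and $Z_m$ is empty. Embed $S$ properly in a Euclidean space, let $\delta=\min(1,\dist)$, and put $f_j=\delta(\cdot,C_j^-)-\delta(\cdot,C_j^+)$. We will see that $Z_k=\{f_0=\dots=f_{k-1}=0\}$.

For odd $k$, fix a generator $\beta:\Sp^k\to U(r)$ of the stable group $\pi_k(U)$, equal to $1$ at $o=(0,\dots,0,-1)$ and extended with homogeneity zero. If $g:S\to\R^{k+1}\setminus0$ is continuous and equals $o$ outside a compact set, let $\ind(g)$ be the index of a pseudodifferential operator on $E\otimes\C^r$ with symbol $1_E\otimes\beta(g)$ (smoothed), equal to the identity outside a compact set. If $Q$ is a compact relatively open subset of $Z_k$, choose $\chi\in C_c(S,[0,1])$ equal to $1$ on $Q$ and to $0$ on $Z_k\setminus Q$, and put
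\begin{equation}\label{gQ}
g_Q=(\chi f_0,\dots,\chi f_{k-1},2\chi-1),\qquad\ind_kQ=\ind(g_Q).
\end{equation}
By convexity, this does not depend on $\chi$. Finally set
$$\Ind(\gamma,E)=\big(\ind_nZ_n,\ \ind_{m-1}C^+_{m-1},\ \ind_{m-1}C^-_{m-1}\big)\in\Z^3,$$
where an entry is $0$ if its subscript is not an odd integer or if its set is not compact.

\begin{theorem}\label{Main}
Let $X$ and $X'$ be the $\D'$-spaces of the same type attached to arbitrary data $(U,E,\gamma)$ and $(U',E',\gamma')$.
\begin{enumerate}
\item $X$ is isomorphic to a complemented subspace of $X'$ if and only if $\gamma\preceq\gamma'$.
\item $X\simeq X'$ if and only if $\gamma\approx\gamma'$ and $\Ind(\gamma,E)=\Ind(\gamma',E')$.
\item $X$ has a Schauder basis if and only if $\Ind(\gamma,E)=0$. It is then isomorphic to the sequence space $\s[\gamma]$ of section 1, and has an absolute basis.
\end{enumerate}
The same criteria hold for their Mackey duals, the $\E'$-spaces.
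\end{theorem}

Let $s$ be the space of rapidly decreasing sequences. Give $\Sigma=\{x\in s'(\N^2):x_{i,\cdot}\in s\text{ for all }i\}$ the topology induced by $s'(\N^2)\times s^\N$.

\begin{corollary}\label{Cor}
\begin{enumerate}
\item If $d\geq2$ or $U$ is compact, all the spaces of a closed or open cone have absolute bases. If moreover $\Gamma$ is closed and not open, then $\D'_\Gamma\simeq\Sigma^\N$ when $\partial\Gamma$ is not compact. Otherwise $\D'_\Gamma\simeq\Sigma\times(s')^\N\times s^\N$, where the second factor is omitted if $\Gamma$ is compact and the third if $\overline{\Gamma^c}$ is compact.
\item For $\Gamma=\{x\geq0,\ \xi>0\}$, the space $\D'_\Gamma(\R)$ has no Schauder basis. It is not isomorphic to $\D'_{-\Gamma}(\R)$, although each is isomorphic to a complemented subspace of the other.
\item Every $U$ carries a $\mathbf\Delta^0_2$-cone none of whose spaces has a Schauder basis.
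\end{enumerate}
\end{corollary}

For $\gamma=\emptyset$ and $\gamma=S$ one recovers the representations of Valdivia and Vogt \cite{Va1,Vo}; see \cite{BDN} for explicit bases. We know of no earlier result on bases or isomorphism types for general cones. The more recent papers \cite{PP,PPT} concern compactness and pull-backs for a closed cone and a fixed order of regularity. Nuclear Fr\'echet spaces without a basis were built in \cite{ZM}, and the real analytic functions form a well known natural nuclear space without a basis \cite{DV}. Our obstruction is closer to those for regular wavelets in the Hardy space \cite{Au} and for localized Wannier bases, which Ludewig and Thiang express through coarse $K$-theory and traces \cite{LT1,LT2}. In those results localization of the basis is a hypothesis. Here the basis is arbitrary, and the key fact is that \emph{every} continuous operator is local enough for a trace formula to converge.

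Part 1 introduces sequence spaces with a wave front set condition and compares them with distributions through wave packets. Part 2 proves Theorem \ref{Webs} in section 3. Section 4 reduces cones to the lexicographic order on a sphere, section 5 contains the $K$-theory, section 6 proves that the indices are invariants, and section 7 concludes. We do not treat the mixed spaces $\D'_{\gamma,\Lambda}$ or the other support conditions of \cite{D1}.

\part{Preliminaries on sequence spaces and wave packets}

We call \emph{retract} of $X$ a space isomorphic to a complemented subspace of $X$. We write $\langle z\rangle=1+|z|$.

\section{Sequence spaces with a wave front set condition}

\begin{definition}
A \emph{model} over a pair $(K,\gamma)$ is a countable set $\Omega$ with weights $w_\omega\geq2$ and positions $p_\omega\in K$, such that for every bounded $A\subset\Omega$ we have $\sum_Aw_\omega^{-N}<\infty$ for some $N$. Here $A$ is \emph{bounded} if $p(A)$ is relatively compact. A sequence $x\in\C^\Omega$ is \emph{tempered} if on each bounded set it is $O(w^N)$ for some $N$.
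\end{definition}

Let $\acc A$ be the set of limits of $p_\omega$ along injective sequences in $A$, and put $WF_k(x)=\acc\{\omega:|x_\omega|>w_\omega^{-k}\}$. Let $\s_{\gamma,\og}$, resp. $\s_{\gamma,\gamma}$, be the space of tempered $x$ for which $\bigcup_kWF_k(x)$, resp. its closure, lies in $\gamma$. A superscript $c$ on $\s$ means bounded support. Cutting $\Omega$ into bounded blocks writes these spaces as products, resp. direct sums, of spaces with compact $K$.

A bounded set $A$ is \emph{singular} if $\acc A\subset\gamma$ and \emph{regular} if $\acc A\subset\gamma^c$. It is both if and only if it is finite. Thus a tempered $x$ is in $\s_{\gamma,\og}$ if and only if it is rapidly decreasing on all regular sets. If $x\in\s_{\gamma,\og}$ and $y\in\s^c_{\gamma^c,\overline{\gamma^c}}$, then for each $k$ only finitely many indices have both $|x|,|y|>w^{-k}$, so $\|x\|_y=\sum|x_\omega y_\omega|$ is finite. We thus get four dual pairs, which we endow with their Mackey topologies. Once a type is fixed, $\s(\Omega)$ denotes the space of that type without support condition.

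\begin{lemma}\label{Major}
Let $B\subset\s_{\gamma,\og}$ be weakly bounded for the pairing with $\s^c_{\gamma^c,\gamma^c}$. Then $b=\sup_{x\in B}|x|$ is in $\s_{\gamma,\og}$. If $B\subset\s_{\gamma,\gamma}$ is absolutely convex and weakly compact, then $b\in\s_{\gamma,\gamma}$. The same holds with the support conditions exchanged.

Consequently, each of the eight topologies is defined by the seminorms $\|\cdot\|_y$ with $y$ in the dual. The unit vectors $\delta_\omega$ form an absolute basis, order intervals are compact, and weakly convergent sequences converge in the top space.
\end{lemma}
\begin{proof}
We may assume $K$ compact, and we use the Banach--Steinhaus theorem three times. Testing against rapidly decreasing sequences shows that $b$ is tempered. Testing against $w^k\ell^1(A)$ shows that $w^kb$ is bounded on any regular $A$. In the second case $B$ is the unit ball of a Banach space. For each $k$ and each $O$ in a countable base of $K$ such that $w^kb$ is unbounded on $p^{-1}(O)$, the same is true of $w^kx$ for a residual set of $x$ in that space. An $x$ in all these sets satisfies $WF_k(b)\subset WF_{k+1}(x)$ for all $k$, so $b\in\s_{\gamma,\gamma}$. The consequences follow by dominated convergence.
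\end{proof}

\begin{remark}\label{Change}
Consider two models on the same set, with the same bounded sets, on each of which either weight is bounded by a power of the other. Assume that $q\in\gamma\Leftrightarrow q'\in\gamma'$ for all limits $(q,q')$ of $(p_\omega,p'_\omega)$ along injective sequences. Then the two models have the same spaces. Indeed, on a bounded block these limits form a compact relation, which sends compact subsets of $\gamma$ to compact subsets of $\gamma'$, and conversely, and likewise for the complements.
\end{remark}

A model over a compact $K$ is \emph{full} if there is $\epsilon(t)\to0$ such that, for large $t$, each ball of radius $\epsilon(t)$ contains the positions of at least $t$ indices with weight in $[t,t^2]$. In general, a full model is a disjoint union of full models over the members of a locally finite compact cover.

\begin{lemma}\label{Absorb}
If $\Theta$ is full over $(K',\gamma')$ and $\Omega$ is a model over $(K,\gamma)\preceq(K',\gamma')$, then $\s(\Omega)\oplus\s(\Theta)\simeq\s(\Theta)$.
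\end{lemma}
\begin{proof}
Let $R$ be the relation, and write $\Theta=\bigsqcup\Theta_j$ with $\Theta_j$ full over $K_j'$. Choose $q_\omega$ with $(p_\omega,q_\omega)\in R$, and partition $\Omega$ into sets $A_j$ on which $q_\omega\in K'_j$. By properness each $A_j$ is bounded, and a bounded set meets finitely many $A_j$. For some $N$, at most $t^N$ indices of $A_j$ have weight $\leq t$. Fix a large $N'>N$ and run through $A_j$ by increasing weight. With $t=w_\omega^{N'}$, fullness provides an unused $\sigma(\omega)\in\Theta_j$ with weight in $[t,t^2]$ and position within $\epsilon(t)$ of $q_\omega$. By Remark \ref{Change}, the injection $\sigma$ identifies $\s(\Omega)$ with $\s(\sigma\Omega)$.

Now apply this to $\Omega\sqcup\Theta$ in place of $\Omega$. The Cantor--Bernstein construction gives a bijection $\Omega\sqcup\Theta\to\Theta$ equal to $\sigma$ on a subset and to the identity on its complement. It induces the isomorphism.
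\end{proof}

Hence the space of a full model depends, up to isomorphism, only on the $\approx$-class of the pair. We denote it by $\s[\gamma]$ or $\s[K]$.

A model is \emph{Euclidean} if $K$ lies in a unit sphere and there are vectors $z_\omega=|z_\omega|p_\omega$ with $w_\omega=2+|z_\omega|$. A matrix $T$ is then \emph{local} if its nonzero entries link each bounded set only to a bounded set, and if on bounded sets
$$|T_{\omega\omega'}|\leq c_N\langle z_\omega-z_{\omega'}\rangle^{-N}\quad\text{for all }N.$$

\begin{lemma}\label{Local}
A local matrix acts continuously on all eight spaces, whatever $\gamma$ is.
\end{lemma}
\begin{proof}
Assume $K$ compact and $\sum w^{-N}<\infty$. Since $w_\omega/w_{\omega'}\leq\langle z_\omega-z_{\omega'}\rangle$ and symmetrically, $x=O(w^{-k-N})$ implies $Tx=O(w^{-k})$ for all $k\in\Z$. If $|p_\omega-p_{\omega'}|\geq\epsilon$, then $\langle z_\omega-z_{\omega'}\rangle\geq c_\epsilon(w_\omega+w_{\omega'})$. So if a tempered $x$ vanishes at the positions near $q$, then $Tx$ is rapidly decreasing near $q$. Together these facts give $WF_k(Tx)\subset WF_{k+N+1}(x)$. This also applies to the transpose and to the matrix $|T|$ of absolute values. Thus $T$ is weakly continuous, hence Mackey continuous.
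\end{proof}

For compact $K$, call a bounded operator $T$ on $\ell^2(\Omega)$ \emph{smooth} if $t\mapsto e^{it\cdot z}Te^{-it\cdot z}$ is $C^\infty$ in norm. Smooth operators are local, and they form an algebra stable under holomorphic functional calculus. Conversely, if the number of $z_\omega$ in a unit ball is bounded, Schur's test shows that local matrices are smooth. They remain smooth if $z$ is replaced by any $v$ with $|v_\omega-v_{\omega'}|\leq c\langle z_\omega-z_{\omega'}\rangle$.

\section{Wave packet expansions}

We use wave packets in the manner of C\'ordoba and Fefferman \cite{CF}. Fix metrics on $U$ and $E$ and a smooth embedding $S\subset\Sp^{L-1}$. The $L^2$ product turns the duality with the $\E'$-spaces of $\lambda$ into an antiduality with those of $\gamma^c$. To a covector $(x,\xi)$ of direction $p$ we attach $\rho=|\xi|^{1/2}$ and $z=\rho p\in\R^L$. Over a compact part of a chart,
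\begin{equation}\label{Dist}
|z-z'|\asymp\min(\rho,\rho')|x-x'|+\frac{|\xi-\xi'|}{\max(\rho,\rho')},
\end{equation}
since both sides are comparable to $|\rho-\rho'|+\min(\rho,\rho')|p-p'|$.

A \emph{packet family} is a family of sections which read, in a trivializing chart,
$$\psi_\omega(x)=\rho_\omega^{d/2}e^{i\xi_\omega\cdot(x-x_\omega)}b_\omega(\rho_\omega(x-x_\omega)),\qquad\rho_\omega\geq1.$$
We require that $(b_\omega)$ be bounded in the Schwartz space, that the supports and the $x_\omega$ lie in a fixed compact part of the chart, and that the number of $z_\omega$ in a unit ball be bounded. A \emph{packet system} is a locally finite union of packet families. Its index set is a Euclidean model over $(S,\gamma)$. We put
$$\W u=((u,\psi_\omega))_\omega,\qquad\W^*x=\sum x_\omega\psi_\omega.$$
A family of sections is \emph{negligible} if it is $O(w^{-N})$ in $\D(U;E)$ for all $N$.

\begin{lemma}\label{Packets}
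The Gram matrix $\W\W^*$ of a packet system is local. In a packet family, $\|\psi_\omega\|_{H^s}=O(w_\omega^{2s})$ for all real $s$. If $\Psi$ is a properly supported classical pseudodifferential operator of order $0$ with scalar principal symbol $a$, then $w_\omega(\Psi-a(p_\omega))\psi_\omega$ is a packet family up to a negligible one. Moreover $\Psi\psi_\omega$ is negligible for $p_\omega$ in a closed set disjoint from the microsupport of $\Psi$.
\end{lemma}
\begin{proof}
Multiplication by a cutoff function preserves packet families, and makes negligible the packets with $x_\omega$ away from its support. Under a change of coordinates, the linear part of the phase gives the transformed covector. In the variable $y=\rho(x-x_\omega)$, the rest of the phase has all derivatives $O(\langle y\rangle^2)$, uniformly. So, after a cutoff, a packet family is one in any other chart, with the same $z_\omega$. In a single chart, the decay of the $b_\omega$ bounds $|(\psi_\omega,\psi_{\omega'})|$ by every negative power of one plus the first term of \eqref{Dist}. Plancherel's formula does the same for the second term, and gives the $H^s$ bound.

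An operator with full symbol $a$ acts on $b_\omega$ through the symbol $\tilde a(y,\eta)=a(x_\omega+y/\rho,\xi_\omega+\rho\eta)$. Treating $|\eta|\leq c\rho$ and $|\eta|\geq c\rho$ separately gives
$$|\partial_y^\alpha\partial_\eta^{\alpha'}\tilde a|\leq c_{\alpha\alpha'}\rho^{-|\alpha|-|\alpha'|}\langle\eta\rangle^{2|\alpha'|}.$$
So each derivative of $\rho(\tilde a-\tilde a(0,0))$ is bounded by $\langle y\rangle$ times a polynomial in $\eta$, and such symbols act equicontinuously on the Schwartz space. In the last case $\tilde a$ is $O(\rho^{-\infty})$ for $|y|+|\eta|\leq c\rho$, so $\rho^N\tilde a$ has similar bounds with $\langle y\rangle^N$.
\end{proof}

\begin{lemma}\label{Cont}
For any packet system, $\W$ and $\W^*$ are continuous between each of the eight spaces of $\gamma$ and the corresponding sequence space.
\end{lemma}
\begin{proof}
By the $H^s$ bound they exchange distributions and tempered sequences, and they respect the support conditions. If $q\notin WF_k(u)$ with $k\geq1$, choose $\Psi$ microlocally equal to $1$ near $q$ with $\Psi u\in H^k$. For $p_\omega$ near $q$,
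$$(u,\psi_\omega)=(\Psi u,\psi_\omega)+(u,(1-\Psi)^*\psi_\omega)=O(w_\omega^{-2k}).$$
Hence $WF_k(\W u)\subset WF_k(u)$. Applying to $\sum x_\omega\psi_\omega$ an operator microsupported near $q$ gives $WF_k(\W^*x)\subset WF_{2k+L+1}(x)$.

For fixed $x$, the form $v\mapsto\sum x_\omega\overline{(\W v)_\omega}$ is a pointwise limit of a sequence of continuous forms on the opposite top space, which is barrelled. So it is continuous. It agrees with $(\W^*x,v)$ on test sections, hence everywhere. Thus $\W$ and $\W^*$ are adjoint for all the pairings, and so Mackey continuous.
\end{proof}

\begin{proposition}\label{Frame}
Let $X$ be one of the eight spaces of $\gamma$.
\begin{enumerate}
\item There is a packet system $\Omega$ with $\W^*\W=1$. Thus $X$ is isomorphic to the range of the local projection $P=\W\W^*$. On $\ell^2(\Omega)\otimes\C^r$,
\begin{equation}\label{Toeplitz}
\ind(g)=\operatorname{Index}\big(1+P(\beta(g(p))-1)\big).
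\end{equation}
\item There is a locally finite compact cover $(K_j)$ of $S$ such that each $\s[K_j]$ is a retract of $X$. If $X$ is a $\D'$-space, then $X\oplus\s[\gamma]\simeq X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a partition $\sum\varphi_\nu^2=1$ on $\R^d$ for the slowly varying metric $|d\xi|^2/\langle\xi\rangle$ \cite[\S1.4]{Ho}. Here $\varphi_\nu$ is supported in an open cube of centre $\xi_\nu$ and integer side $l_\nu\asymp|\xi_\nu|^{1/2}$, the cubes have bounded overlap, and $\partial^\alpha\varphi_\nu=O(l_\nu^{-|\alpha|})$. By the discrete Parseval formula, the functions
$$(2\pi l_\nu)^{-d/2}\sum_{\xi\in\Z^d}\varphi_\nu(\xi)e^{i\xi\cdot(x-y)},\qquad y\in\tfrac{2\pi}{l_\nu}\Z^d\cap[-\pi,\pi)^d,$$
form a Parseval frame on the torus. By Poisson summation they are periodized packets with centres $(y,\xi_\nu)$. Take locally finite charts $U_i\simeq\R^d$ and a partition $\sum h_i^2=1$ with $h_i$ supported in $(-1,1)^d$. Multiply the above functions by $h_i$, by the inverse square root of the volume density, and by the vectors of an orthonormal frame of $E$. This gives a packet system with $\W^*\W=1$.

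If $\Psi$ has compactly supported kernel and scalar principal symbol $a$, then $\Psi\W^*-\W^*a(p)$ is compact from $\ell^2$ to $L^2$, by Lemma \ref{Packets} and Schur's test. So $\Psi-\W^*a(p)\W$ is compact. Applied to the entries of $\beta(g)-1$, this gives \eqref{Toeplitz}.

(2) Let $\theta:U\to[0,\infty)$ be proper, and let $K_j$ be the part of $S$ over $\theta^{-1}[j,j+1]$. Using finitely many charts and one bump function, attach to each covector over $K_j$ with $\rho\geq1$ a packet of norm one, supported in $\theta^{-1}(j-\frac13,j+\frac43)$. The Gram estimate is uniform for all these packets. Keep those of a maximal $D$-separated set of points $z$. They form a full model $\Theta_j$ over $K_j$. For large $D$, Schur's test gives $\|\W_j\W_j^*-1\|<1$. So $(\W_j\W_j^*)^{-1}$ is smooth, and $(\W_j\W_j^*)^{-1}\W_j$ is a continuous left inverse of $\W_j^*$.

For even $j$ the supports are disjoint, so $\prod_{j\text{ even}}\s(\Theta_j)$ is a retract of the $\D'$-space $X$. By Lemma \ref{Absorb} it is isomorphic to its square, so adding it to $X$ does not change $X$. The same holds for odd $j$.
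\end{proof}

\part{Functional analytic consequences and classification}

\section{Webs, quasi-LB representations and class $\mathfrak G$}

A \emph{resolution} is an increasing cover $(B_\alpha)_{\alpha\in\N^\N}$. A space is quasi-LB if it has a resolution by Banach disks, and it is then webbed \cite{Va2}. It is of class $\mathfrak G$ if its dual has a resolution by sets whose countable subsets are equicontinuous \cite{CO}. We use two known results.
\begin{itemize}
\item A completely regular space with a compact resolution and a coarser metrizable topology is Souslin (see \cite[Chapter 6]{KKL}).
\item If $K$ is compact metric and the compact subsets of $\gamma\subset K$ form an analytic set in the hyperspace of $K$, then $\gamma$ is $G_\delta$ (Christensen and Saint Raymond \cite{Ch,SR}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Webs}]
Consider first a model over a compact $K$, with $\gamma=\bigcap O_j$ and $O_j$ open. The compact sets
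$$\Pi_\alpha=\{q:\dist(q,K\setminus O_j)\geq2^{-\alpha_j}\text{ for all }j\}\subset\gamma$$
increase with $\alpha$, and each compact subset of $\gamma$ lies in one of them. Given integers $c,c_{kl}$ and sequences $\alpha^k$, impose
$$|x|\leq cw^c,\qquad|x_\omega|\leq c_{kl}w_\omega^{-k}\ \text{ whenever }\dist(p_\omega,\Pi_{\alpha^k})\geq2^{-l}.$$
These conditions define a resolution of $\s_{\gamma,\og}$ by order intervals. Taking all $\alpha^k$ equal gives one of $\s_{\gamma,\gamma}$. Resolutions by absolutely convex compact sets pass to countable products, countable sums and retracts. So if $\gamma$ is $G_\delta$, then $X$ has one, and is quasi-LB, webbed and Souslin. If $\gamma$ is $F_\sigma$, the dual has one, and it consists of equicontinuous sets because $X$ is a Mackey space.

For the converse, say that a space has property (W) if it has subsets $D_\sigma$, indexed by finite sequences of integers, such that:
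\begin{itemize}
\item each point lies in $\bigcap_jD_{\alpha|j}$ for some $\alpha\in\N^\N$;
\item for each $\alpha$ there are $r_j>0$ such that $(r_jx^j)$ is weakly bounded whenever $x^j\in D_{\alpha|j}$.
\end{itemize}
Webbed spaces and Souslin spaces have (W). So does a space with a weakly bounded resolution, with $D_\sigma=\bigcup_{\alpha\supset\sigma}B_\alpha$; this applies to the dual of a space of class $\mathfrak G$. Property (W) passes to retracts, and being $G_\delta$ can be checked on a locally finite closed cover. By Proposition \ref{Frame}, it remains to show that $\gamma$ is $G_\delta$ when $\s(\Theta)$ has (W), for $\Theta$ full over a compact $K$.

We claim that $A\subset\Theta$ is singular if and only if $1_A\in\bigcap_j\overline{D_{\alpha|j}}$ for some $\alpha$, with closures in $\C^\Theta$. If $A$ is singular, then $1_A\in\s_{\gamma,\gamma}$, which gives one direction. Suppose the condition holds and $A$ is not singular. Then $A$ contains a regular injective sequence $\omega_j$ with $r_jw_{\omega_j}\geq1$. Choose $x^j\in D_{\alpha|j}$ with $|x^j_{\omega_j}|\geq1/2$. Then $\sup_jr_j|x^j|$ is at least $1/(2w)$ on an infinite regular set, contrary to Lemma \ref{Major}.

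So the singular sets form an analytic subset of $2^\Theta$. Choose disjoint finite sets $A_j\subset\Theta$ whose positions are $2^{-j}$-dense in $K$. For compact $\Pi\subset K$, the set
$$A_\Pi=\bigcup_j\{\omega\in A_j:\dist(p_\omega,\Pi)\leq2^{-j}\}$$
is a Borel function of $\Pi$, and $\acc A_\Pi=\Pi$. Hence $\{\Pi:\Pi\subset\gamma\}$ is analytic, and $\gamma$ is $G_\delta$.
\end{proof}

\section{Normal forms of cones}

Write $v>0$ if the first nonzero coordinate of $v=(v_0,v_1,\dots)$ is positive. The sets $\{v>0\}$ and $\{v<0\}$ are convex. The hemispheres $H_j^\pm=\{v\in\Sp^j:\pm v_j\geq0\}$ and the spheres $\Sp^j$ are regarded as pairs, with the subset $\{v>0\}$.

By induction $C^\pm_{j+1}\subset C_j^+\cap C_j^-$. It then follows from the definitions that
$$Z_{j+1}=C_j^+\cap C_j^-,\qquad C_j^+\setminus C_j^-\subset\gamma,\qquad C_j^-\setminus C_j^+\subset\gamma^c.$$
On these three sets $f_j$ is respectively zero, positive and negative. Therefore
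\begin{equation}\label{Lex}
Z_k=\{(f_0,\dots,f_{k-1})=0\},\qquad\gamma\setminus Z_k=\{(f_0,\dots,f_{k-1})>0\}.
\end{equation}

If $R$ witnesses $K\preceq K'$, then $R$ is itself a pair. By induction, its projections, which are closed maps, send $C_j^\pm(R)$ onto $C_j^\pm(K)$ and into $C_j^\pm(K')$. So the $\approx$-class determines which $C_j^\pm$ are empty and which are compact. In particular it determines $m$ and $n$.

\begin{lemma}\label{Whitney}
Let $O$ be an open subset of a pair $(S,\gamma)$, and $Z_\infty=\bigcap_jZ_j$.
\begin{enumerate}
\item If $O$ meets $C_j^\pm$, then $H_j^\pm\preceq O$.
\item Let $(K,\gamma_K)$ be a compact pair, $K_0\subset K$ closed and nonempty, and $e:K_0\to O\cap Z_\infty$ continuous with $e^{-1}(\gamma)=\gamma_K\cap K_0$. Assume that near each point of $K\setminus K_0$ we have $\gamma_K=\{g>0\}$ for a continuous nowhere vanishing map $g$ to some $\R^j$. Then $K\preceq O$.
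\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a gluing principle. Let $K,K_0,e$ be as in (2), with $e$ merely valued in $O$. Assume that each point of $K\setminus K_0$ has a compact neighbourhood which is $\preceq O'$ for every open $O'$ meeting $e(K_0)$. Then $K\preceq O$. Indeed, cover $K\setminus K_0$ by such compact sets $N_l$, whose diameters and distances to $K_0$ tend to $0$ if there are infinitely many. Let $q_l\in K_0$ be nearest to $N_l$, and let $R_l$ witness $N_l\preceq O\cap B(e(q_l),2^{-l})$. The union of the $R_l$ and of the graph of $e$ is compact, and is the required relation.

For (1), the case $j=0$ is clear. For $j\geq1$ and the sign $+$, let $e$ send the pole of $H_j^+$ to a point of $O\cap\gamma\cap C^-_{j-1}$. This point is in both $C_{j-1}^\pm$. A compact set missing the pole is the union of two closed parts, which $(v_0,\dots,v_{j-1})$, normalized, maps to $H^\pm_{j-1}$. So induction and gluing apply. The sign $-$ is symmetric. Part (2) follows from (1) and gluing, since $Z_\infty$ lies in all the $C_j^\pm$.
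\end{proof}

For a cone $V\subset\R^M$, write $\Sp(V)=V\cap\Sp^{M-1}$. Assume $n<\infty$. Let $V_\infty\subset\R^n\times0$ be the cone over the union of those $H^\pm_{n-1}$ for which $C^\pm_{n-1}$ is not compact, with $V_\infty=\emptyset$ if $n=0$. Define $V\supset V_\infty$, a map $F:S\to\Sp(V)$ and a subset $\gamma_V\subset\Sp(V)$ as follows.
\begin{itemize}
\item If $m<\infty$, then $V\subset\R^m$ is the cone over the union of those $H^\pm_{m-1}$ for which $C_{m-1}^\pm\neq\emptyset$. The map $F$ is $(f_0,\dots,f_{m-1})$, normalized, and $\gamma_V=\{v>0\}$.
\item If $m=\infty$, then $V=\R^n\times\R^L\times[0,\infty)$. The map $F$ is $p\mapsto(f_0,\dots,f_{n-1},(1-\delta(p,Z_n))p,0)$, normalized, and $\gamma_V=\{(v_0,\dots,v_{n-1})>0\}\cup F(\gamma\cap Z_n)$.
\end{itemize}

\begin{proposition}\label{Normal}
If $n<\infty$, then $F$ is locally Lipschitz, $F^{-1}(\gamma_V)=\gamma$, and $F$ takes values in $V_\infty$ outside a compact set. Moreover $\Sp(V)\preceq S$ and $\Sp(V_\infty)\times\N\preceq S$.

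If $n=\infty$, then $(S\times[0,1],\gamma\times\{0\})\preceq(S,\gamma)$.
\end{proposition}
\begin{proof}
If $C_j^\mp$ is empty, resp. compact, then $\pm f_j\geq0$ everywhere, resp. outside a compact set. With \eqref{Lex}, this gives the assertions on $F$. Lemma \ref{Whitney}(1), applied near points of $C_{n-1}^\pm$ tending to infinity, gives $\Sp(V_\infty)\times\N\preceq S$. It also gives $\Sp(V)\preceq S$ if $m<\infty$. If $m=\infty$, use Lemma \ref{Whitney}(2) with $K_0=F(Z_\infty)$ and $e=F^{-1}$. Off $F(Z_j)$ one may take
$$g=\big(v_0,\dots,v_{n-1},-\dist(v,F(Z_n)),\tilde f_n,\dots,\tilde f_{j-1}\big),$$
where $\tilde f_l$ is a continuous extension of $f_l\circ F^{-1}$ from $F(Z_n)$.

Let $n=\infty$. Off $Z_j\times\{0\}$, the set $\gamma\times\{0\}$ is $\{(-t,f_0,\dots,f_{j-1})>0\}$. Take a locally finite compact cover $(K_i)$ of $S$. If $K_i$ meets $Z_\infty$, then $K_i\times[0,1]\preceq O$ for every open $O\supset K_i$, by Lemma \ref{Whitney}(2). Otherwise $K_i\times[0,1]\preceq\Sp^j$ for some $j$, and $\Sp^j\preceq O$ for open sets $O$ as far out as we wish, since $Z_{j+1}$ is not compact. The union of these compact relations can thus be chosen closed with proper projections.
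\end{proof}

\section{A $K$-theory computation}

Let $V\subset\R^M$ be a coordinate subspace or a coordinate half of one. The sets
$$\Xi_l=\{(v,j)\in(V\cap\Z^M)\times\N:j\leq(2+|v|)^l\}$$
are Euclidean models, with $z=v$. Let $\B(V)$ be the union over $l$ of the algebras of smooth operators on $\ell^2(\Xi_l)$, and $\A(V)$ its norm closure. Stability under holomorphic calculus gives $K_0(\B(V))=K_0(\A(V))$. Fourier expansion in $t$ shows that operators of finite propagation in $v$ are dense. So $\A(V)$ is a Roe algebra with polynomially bounded multiplicities.

For $V'\subset V$ of the same kind, let $I(V')$ be the ideal of $\B(V)$ generated by the diagonal projections supported at bounded distance from $V'$. Let $\bar I(V')$ be its closure, and put $I(\emptyset)=0$.

\begin{lemma}\label{KRoe}
We have $K_*(\bar I(V'))\simeq K_*(\A(V'))$. If $V$ is a half-space, then $K_*(\A(V))=0$. The group $K_j(\A(\R^M))$ is $\Z$ if $j\equiv M\pmod2$, and $0$ otherwise.
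\end{lemma}
\begin{proof}
We follow Higson, Roe and Yu \cite{HRY}, keeping track of multiplicities. Fix a bijection $\pi:\N^2\to\N$ which is polynomially bounded, as is its inverse. An injection of the index set which moves $v$ by a bounded amount and distorts $j$ polynomially defines an isometric multiplier. Conjugation by it is the identity on $K$-theory. Such an injection maps any bounded neighbourhood of $V'$ into $V'$. This gives the first claim, by continuity of $K$-theory.

If $V$ is a half-space with inward unit normal $e$, let $J_i$ be the isometry $(v,j)\mapsto(v+ie,\pi(j,i))$. The formula $\Phi(T)=\sum_{i\geq0}J_iTJ_i^*$ defines an endomorphism of $\A(V)$, because $i$ and $|v|$ are at most $|v+ie|$. It is the orthogonal sum of $\operatorname{Ad}J_0$ and $\operatorname{Ad}(\sum J_{i+1}J_i^*)\circ\Phi$. Thus $\Phi_*=\mathrm{id}+\Phi_*$, and the groups vanish.

Finally, the closed ideals of two opposite half-spaces have sum $\A(\R^M)$ and intersection $\bar I(\R^{M-1})$. The Mayer--Vietoris sequence reduces the last claim to $M=0$, where the algebra is that of compact operators.
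\end{proof}

Let $k$ be odd, and let $g:\Sp(V)\to\R^{k+1}\setminus0$ be continuous and equal to $o$ on $\Sp(V')$. The diagonal operator $\beta(g(p))-1$ commutes with $\A(V)$ and annihilates $\bar I(V')$, modulo compact operators. So
$$\ind_g[q]=\operatorname{Index}\big(1+q(\beta(g(p))-1)\big)$$
defines a homomorphism $K_0(\A(V)/\bar I(V'))\to\Z$, invariant under homotopies of $g$.

Given a bounded part of a packet system and a locally Lipschitz map $F:S\to\Sp(V)$, we \emph{place it along $F$} by injecting it in some $\Xi_l$, with $v_\omega$ a lattice point nearest to $\rho_\omega F(p_\omega)$. By the end of section 1, local matrices become elements of $\B(V)$.

For $V=\R^{k+1}$ and $V'=\emptyset$, \emph{the homomorphism $\ind_{\mathrm{id}}$ is injective}. By Lemma \ref{KRoe} it is enough that it be nonzero. Take the projection $P$ of a torus of dimension $(k+1)/2$, placed along a map $F:S\to\Sp^k$ of degree one. By \eqref{Toeplitz} and the Atiyah--Singer formula \cite{AS}, its index is $\pm1$.

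Now let $V,V_\infty,F$ be as in Proposition \ref{Normal}. Choose a bounded $\Omega_0\subset\Omega$ so large that $F(p_\omega)\in V_\infty$ whenever $\omega$ is outside $\Omega_0$ or is linked by $P$ to an index outside $\Omega_0$. If $n=0$, this means $\Omega_0=\Omega$. Place $\Omega_0$ along $F$, and let $a\in\B(V)$ be the compression of $P$ to $\Omega_0$. Then $a=a^*$ and $a-a^2\in I(V_\infty)$.

\begin{lemma}\label{Detect}
There is an injective homomorphism from $K_0(\A(V)/\bar I(V_\infty))$ to $\Z^3$, depending only on $m$, $V$ and $V_\infty$, which sends $[a]$ to $\Ind(\gamma,E)$.
\end{lemma}
\begin{proof}
For each entry of $\Ind$ which is not zero by convention, use $\ind_g$ with $g=(\chi v_0,\dots,\chi v_{k-1},2\chi-1)$. For the first entry take $k=n$ and $\chi=\dist(v,\R^n)$. For the others take $k=m-1$ and $\chi=\max(0,\pm v_{m-1})$. In each case $\chi$ vanishes on $V_\infty$, and $g\circ F$ has the form \eqref{gQ}, up to a positive factor in the first $k$ coordinates. So \eqref{Toeplitz} gives the value on $[a]$.

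For injectivity we may assume $V\neq V_\infty$. Consider the exact sequence
$$K_0(\A(V))\longrightarrow K_0(\A(V)/\bar I(V_\infty))\overset{\partial}{\longrightarrow}K_1(\bar I(V_\infty)),$$
and let $\kappa$ be a class whose three indices vanish.

The last group is nonzero only if $V_\infty=\R^n$ with $n$ odd, and it is then $\Z$. In that case the first map $g$ factors through the ball $\{|(v_0,\dots,v_{n-1})|\leq1\}$, so it is freely null-homotopic. Thus $\ind_g$ kills the image of $K_0(\A(V))$, and factors through the image of $\partial$. It is not zero. Indeed, $V$ contains a half of $\R^{n+1}$ bounded by $\R^n$, and $g$, extended by $o$ to the other half, has degree $\pm1$. So compressing to the first half a projection of $\A(\R^{n+1})$ of nonzero index gives a class with $\ind_g\neq0$. A nonzero homomorphism from a subgroup of $\Z$ to $\Z$ is injective. Hence $\partial\kappa=0$ in all cases.

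So $\kappa$ comes from $K_0(\A(V))$, which is nonzero only if $V=\R^m$ with $m$ even. Since $V_\infty\neq V$, one of the sets $C^\pm_{m-1}$ is then compact. The corresponding $g$ has degree $\pm1$, so $\ind_g$ is injective on $K_0(\A(V))$. Hence $\kappa=0$.
\end{proof}

\section{Continuous operators and invariance of the indices}

In this section all sequence spaces are of top type, without support condition. An operator between two models is regarded as an operator on their disjoint union. Fix a tempered $\mu>0$ with $\sum1/\mu_\omega\leq1$.

\subsection{Automatic locality}
A matrix $T$ is continuous if and only if, for each $y$ in the dual, the sequence $(\|T\delta_\omega\|_y)_\omega$ is in the dual. So $|T|$ is continuous when $T$ is, and so is multiplication by $\mu$. Every continuous $T$ has the following three properties.
\begin{enumerate}
\item[(a)] The rows indexed by a bounded set $A$ have a common bounded support. (Take $y=e^{-w}1_A$.)
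\item[(b)] On bounded sets, $T_{\omega\omega'}=O((w_\omega w_{\omega'})^N)$ for some $N$. (A separately continuous bilinear form on the Fr\'echet space of rapidly decreasing sequences is continuous.)
\item[(c)] For $\omega$ in a regular set $A$ and $\omega'$ in a singular set $A'$, we have $T_{\omega\omega'}=O((w_\omega w_{\omega'})^{-N})$ for all $N$. (Pair $|T|(w^N1_{A'})$ with $w^N1_A$.)
\end{enumerate}

\begin{lemma}\label{Cycles}
Let $T^0,\dots,T^M$ be continuous, with $M\geq1$. Consider a sequence of tuples $(\omega_0,\dots,\omega_M)$ along which
$$\mu_{\omega_0}\cdots\mu_{\omega_M}\,|T^0_{\omega_0\omega_1}T^1_{\omega_1\omega_2}\cdots T^M_{\omega_M\omega_0}|\longrightarrow\infty.$$
Along a subsequence, each coordinate is injective, and the positions either all tend to infinity, or all converge to points of $\gamma$, or all converge to points of $\gamma^c$. If the $T^j$ are local matrices, these limit points coincide.
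\end{lemma}
\begin{proof}
After extraction, each coordinate is constant, or injective with convergent position, or injective with position tending to infinity. By (a), if one coordinate stays bounded, then all do. If the conclusion fails, there are therefore $i\neq j$ such that $\omega_i$ stays in a regular set and $\omega_j$ in a singular set; a constant coordinate can play either role. Let $G$ and $H$ be the products of the matrices $\mu|T^l|$ along the two arcs of the cycle between $i$ and $j$. The displayed quantity is at most $G_{\omega_i\omega_j}H_{\omega_j\omega_i}$. This is bounded by (c) for $G$ and (b) for $H$, a contradiction. For local matrices, Lemma \ref{Local} lets us take for $\gamma$ any one of the limit points.
\end{proof}

The next two lemmas select a dominant matrix entry, a device which goes back to Dragilev \cite{Dr}.

\begin{lemma}\label{Retract}
If $\s[K]$ is a retract of $\s(\Omega')$, for a model $\Omega'$ over $K'$, then $K\preceq K'$.
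\end{lemma}
\begin{proof}
Let $\Theta$ be full over $K$, and let $T'T=1$ be a factorization through $\s(\Omega')$. For each $\omega\in\Theta$ we have $\sum_{\omega'}T'_{\omega\omega'}T_{\omega'\omega}=1$. So some $\omega'=\sigma(\omega)$ satisfies $\mu_{\omega'}|T'_{\omega\omega'}T_{\omega'\omega}|\geq1$. Lemma \ref{Cycles} thus applies to $(\omega,\sigma(\omega))$ along every injective sequence. Since $\acc\Theta=K$, it shows that the set of limits of $(p_\omega,p'_{\sigma(\omega)})$ witnesses $K\preceq K'$.
\end{proof}

\begin{lemma}\label{Basis}
If a $\D'$-space of $\gamma$, or its Mackey dual, has a Schauder basis, then the top $\D'$-space is isomorphic to $\s(\tilde\Omega)$ for some model $\tilde\Omega$ over $(S,\gamma)$.
\end{lemma}
\begin{proof}
In both cases the $\D'$-space has a weak basis $(b_j)$ with continuous coefficient forms $b_j^*$. By Lemma \ref{Major} the expansions converge in the bornologification. That space is barrelled, so the basis is equicontinuous. It is therefore an equicontinuous basis of the completion, which is the top space $P\s(\Omega)$. In a nuclear space an equicontinuous basis is absolute \cite[10.2.1]{Pi}: for each $y$ in the dual there is $y'$ with
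\begin{equation}\label{Abs}
\sum_j|b_j^*(Px)|\,\|b_j\|_y\leq\|x\|_{y'}.
\end{equation}
As $\sum_\omega b_j^*(P\delta_\omega)b_j(\omega)=1$, some $\omega=\sigma(j)$ satisfies $\mu_\omega|b_j^*(P\delta_\omega)b_j(\omega)|\geq1$. Normalize so that $b_j(\sigma(j))=1$. Taking $x=\delta_{\sigma(j)}$ in \eqref{Abs} gives
\begin{equation}\label{Equiv}
|y_{\sigma(j)}|\leq\|b_j\|_y\leq\mu_{\sigma(j)}|y'_{\sigma(j)}|.
\end{equation}
By \eqref{Abs}, the matrix $H_{\omega'\omega}=\sum_j|b_j(\omega')b_j^*(P\delta_\omega)|$ is continuous. By (b), the bound $\#\sigma^{-1}(\omega)\leq\mu_\omega H_{\omega\omega}$ is tempered. So $\tilde\Omega=\N$, with weights $w\circ\sigma$ and positions $p\circ\sigma$, is a model. Its dual space consists of the sequences dominated by some $|y\circ\sigma|$. By \eqref{Abs} and \eqref{Equiv}, the map $b_j\mapsto\delta_j$ is an isomorphism between dense subspaces. Both spaces are complete (for $\s(\tilde\Omega)$, use Lemma \ref{Major}), which concludes.
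\end{proof}

\subsection{A cyclic cocycle on the algebra of all operators}
Let $k$ be odd and $M=k+1$. For $v^0,\dots,v^M\in\R^M$, let $\phi(v^0,\dots,v^M)$ be the oriented volume of the part of their simplex which lies in $[0,1]^M$. This function is bounded and antisymmetric, and its simplicial coboundary vanishes by Stokes' formula. Given $v:\Omega\to\R^M$, put
\begin{equation}\label{Tau}
\tau(T^0,\dots,T^M)=\sum_{\omega_0,\dots,\omega_M}\phi(v_{\omega_0},\dots,v_{\omega_M})\,T^0_{\omega_0\omega_1}\cdots T^M_{\omega_M\omega_0}.
\end{equation}
For operators of finite propagation this is Roe's construction \cite{Roe}; see also \cite{LT2}. Suppose the series converges absolutely on an algebra of matrices stable under $T\mapsto|T|$. Then antisymmetry makes $\tau$ cyclic. By Fubini's theorem, its Hochschild coboundary is, up to sign, the same expression with the coboundary of $\phi$, so it vanishes. By Connes' pairing \cite{Co}, the number $\tau(q)=\tau(q,\dots,q)$ is then additive in the idempotent $q$, and depends only on its class in $K_0$ of that algebra.

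Fix two convex sets $B^\pm\subset\R^M\setminus0$. A \emph{gauge} on a pair is a continuous map $g$ with $g(\gamma)\subset B^+$ and $g(\gamma^c)\subset B^-$, which tends to $o$ at infinity. We write $\tau_g$ for \eqref{Tau} with $v_\omega=t_\omega g(p_\omega)+O(1)$, where $t_\omega\to+\infty$ is arbitrary.

\begin{proposition}\label{Invariant}
\begin{enumerate}
\item For a gauge $g$, the series $\tau_g$ converges absolutely for all continuous operators. If two continuous projections $q,q'$ on models with gauges $g,g'$ (for the same $B^\pm$) have isomorphic ranges, then $\tau_g(q)=\tau_{g'}(q')$. Moreover $\tau_g(1)=0$.
\item There is a constant $c_k\neq0$ with the following property. Let $g$ be a gauge on $S$, and let $g_1$ be Lipschitz and equal to $o$ outside a compact set, with $0\notin[g(p),g_1(p)]$ for all $p$. Then $\tau_g(P)=c_k\ind(g_1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
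(1) It suffices to bound the quantity of Lemma \ref{Cycles} on the set where $\phi\neq0$. If it were unbounded, the lemma would give a sequence of such tuples along which all $t_{\omega_j}\to\infty$ and all $g(p_{\omega_j})$ converge to points of the same convex set $B^+$, $B^-$ or $\{o\}$. Some linear form is positive at these finitely many points. It tends to $+\infty$ at all the vertices, so the simplex eventually misses the cube, a contradiction. An isomorphism of the ranges makes $q\oplus0$ and $0\oplus q'$ equivalent in the algebra of continuous operators on the disjoint union, which gives the second claim. The last one holds because $\phi$ vanishes on the diagonal.

(2) Apply (1) to the models $\Xi_l$ of $\R^M$, with the identity as gauge and $B^\pm=\{\pm v>0\}$. We get a homomorphism $\tau$ on $K_0(\B(\R^M))=\Z$. To see that it is nonzero, let $e$ be a smooth projection-valued function on the $M$-torus with nonzero top Chern character, and let $q$ be convolution by its Fourier coefficients. The sum of $\phi$ over all integer translates of a simplex is its oriented volume, $\det(v^1-v^0,\dots,v^M-v^{M-1})/M!$. So $\tau(q)$ is a nonzero multiple of $\int\operatorname{tr}(e(de)^M)\neq0$. Hence $\tau=c_k\ind_{\mathrm{id}}$ with $c_k\neq0$.

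Next, on two copies of $\Omega$, define $v$ from $g$ on one copy and from $g_1$ on the other. By the last assertion of Lemma \ref{Cycles} and the hypothesis on segments, the proof of (1) applies to the algebra of local matrices on this packet system. Thus $\tau_g(P)=\tau_{g_1}(P)$, whatever the choice of $t_\omega$ and of the bounded terms. If $U$ is compact, place $\Omega$ along $g_1/|g_1|$. Then \eqref{Toeplitz} gives $\tau_{g_1}(P)=c_k\ind(g_1)$.

If $U$ is not compact, take $v_\omega=t_\omega g_1(p_\omega)$. A term of $\tau_{g_1}(P)$ vanishes unless one of its positions lies in the relatively compact set $\{g_1\neq o\}$. As $P$ is local, only finitely many charts contribute. Choose a large compact domain with smooth boundary around them. On its double, build the system of Proposition \ref{Frame}, changing the partition of unity only far from these charts, and extend $g_1$ by $o$. Neither $\tau_{g_1}(P)$ nor $\ind(g_1)$ changes, so the last formula remains true.
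\end{proof}

Each entry $\ind_kQ$ of $\Ind(\gamma,E)$ is obtained in this way. Take $g_1=g_Q$ with $\chi$ Lipschitz, and
$$g=(\epsilon f_0,\dots,\epsilon f_{k-1},2\chi-1),$$
where $\epsilon>0$ is continuous and tends to $0$ at infinity. By \eqref{Lex}, $g$ is a gauge for
$$B^\pm=\{(v',t)\in\R^k\times\R:\pm v'>0\}\cup\{(0,t):\eta_\pm t>0\},$$
where $(\eta_+,\eta_-)$ is $(1,1)$, $(1,-1)$ or $(-1,1)$ for the first, second or third entry. These sets do not depend on the cone, and
\begin{equation}\label{Formula}
\tau_g(P)=c_k\ind_kQ.
\end{equation}

\section{Classification and consequences in the open and closed case}

\begin{proof}[Proof of Theorem \ref{Main}]
Isomorphisms and retractions pass to Mackey duals, so, in view of Lemmas \ref{Major} and \ref{Basis}, we need only consider $\D'$-spaces.

\emph{Necessity.} Completion and bornologification are functors, so in (1) and (2) we may take the top type. If $X$ is a retract of $X'$, then $\s[\gamma]$ is a retract of $\s(\Omega')$ by Proposition \ref{Frame}, and $\gamma\preceq\gamma'$ by Lemma \ref{Retract}. If $X\simeq X'$, then $\gamma\approx\gamma'$. So the same entries of $\Ind$ are zero by convention, and the others have the same subscripts. They agree by Proposition \ref{Invariant}(1) and \eqref{Formula}. If $X$ has a Schauder basis, Lemma \ref{Basis} gives $\tau_g(P)=\tau_g(1_{\tilde\Omega})=0$ for every gauge. So $\Ind(\gamma,E)=0$.

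\emph{Sufficiency.} If $\gamma\preceq\gamma'$, then each of $X$, $\s(\Omega)$, $\s[\gamma']$, $X'$ is a retract of the next, by Proposition \ref{Frame} and Lemma \ref{Absorb}. This proves (1). We prove (2) and (3) together, setting $X'=0$ and $P'=0$ in case (3). It is enough to find a space $Y$, of a model over a pair $\preceq\gamma$, such that
\begin{equation}\label{Stable}
X\oplus Y\simeq X'\oplus Y.
\end{equation}
Indeed, add $\s[\gamma]$ to both sides. It absorbs $Y$ by Lemma \ref{Absorb}. By Proposition \ref{Frame} it is absorbed by $X$, and also by $X'$ in case (2).

Assume first $n=\infty$. The indices are then zero, so it suffices to treat (3). Give $(\omega,l)\in\Omega\times\N$ the weight $2+|(z_\omega,l)|$ and the position $(p_\omega,l/(l+\rho_\omega))$ in the pair $(S\times[0,1],\gamma\times\{0\})$. This pair is $\preceq\gamma$ by Proposition \ref{Normal}. Let $Y=\s(\Omega\times\N)$. By Remark \ref{Change}, on bounded blocks it is the space of the Euclidean model $(z_\omega,l)$, with $\gamma$ lying on the equator. So Lemma \ref{Local} applies blockwise to $P\otimes1$ and to the shifts in $l$. The shift shows that the range $Y_1$ of $P\otimes1$ satisfies $Y_1\simeq X\oplus Y_1$. Adding the kernel gives \eqref{Stable}.

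Assume now $n<\infty$. In case (2), apply Proposition \ref{Normal} to $S\sqcup S'$, which is equivalent to both pairs, so that $V$, $V_\infty$ and $\gamma_V$ are common. Lemma \ref{Detect} gives $[a]=[a']$. So, with $1$ the identity of finitely many copies of some $\Xi_l$, the elements $q=a\oplus1$ and $q'=a'\oplus1$ satisfy $u^*u\equiv q$ and $uu^*\equiv q'$ modulo $\bar I(V_\infty)$, for some matrix $u$ over $\A(V)$. Choose a matrix $u_1$ over $\B(V)$ close to $u$, and put $G=q'u_1q$. Modulo $I(V_\infty)$, both $G^*G-q$ and $GG^*-q'$ are smooth operators of norm less than one. Hence $G^*G+1-q$ and $GG^*+1-q'$ are invertible modulo $I(V_\infty)$ itself, and $G$ is an isomorphism from $q$ to $q'$ modulo this ideal.

Let $Y_0$ be the space of these copies of $\Xi_l$, a model over $(\Sp(V),\gamma_V)$. Let $Y_\infty=\s[\Sp(V_\infty)]^\N$, which is $0$ if $n=0$. By Proposition \ref{Normal}, $Y=Y_0\oplus Y_\infty$ is of the required kind. By Remark \ref{Change}, placing $\Omega_0$ along $F$ does not change its space. By that remark and Lemma \ref{Absorb}, the elements of $I(V_\infty)$ factor through $Y_\infty$, and $\s(\Omega\setminus\Omega_0)$ is a retract of $Y_\infty$. Thus $P-a$ and $P'-a'$ also factor through $Y_\infty$. We therefore have operators
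$$T:X\oplus Y_0\to X'\oplus Y_0,\qquad T':X'\oplus Y_0\to X\oplus Y_0$$
such that $1-T'T$ and $1-TT'$ factor through $Y_\infty$.

Write $1-T'T=J'J$, with $J$ valued in $Y_\infty$. Then $(T,J):X\oplus Y_0\to X'\oplus Y_0\oplus Y_\infty$ has the left inverse $(T',J')$. The complementary projection factors through $Y_\infty$, so its range $Y_2$ is a retract of $Y_\infty$, and
$$X\oplus Y_0\oplus Y_2\simeq X'\oplus Y_0\oplus Y_\infty.$$
Since $Y_\infty\simeq Y_\infty^\N$, Pe{\l}czy\'nski's decomposition method gives $Y_2\oplus Y_\infty\simeq Y_\infty$. Adding $Y_\infty$ to both sides proves \eqref{Stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(1) For a closed or open cone, one of the sets $C_1^\pm$ is empty. So $m\leq2$, and the only index to consider is $\ind_1Z_1$, when the boundary $Z_1$ is compact. Its symbol is $e^{2\pi i\theta}$, with $\theta:S\to[0,1]$ continuous and equal to $0$ or $1$ outside a compact set. If $d\geq2$, the fibres of $S$ are connected, so $\theta$ is constant on the fibres outside a compact part of $U$. Then, and also if $U$ is compact, we may deform $\theta$ linearly to its fibrewise average. This gives an invertible multiplication operator, so the index is zero.

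Since $m<\infty$, Proposition \ref{Normal} gives $S\approx\Sp(V)\sqcup(\Sp(V_\infty)\times\N)$, the relation $\preceq$ coming from $F$. If $\Gamma$ is closed and not open, then $\Sp(V)=H_1^+$. If $\partial\Gamma$ is not compact, then $\Sp(V_\infty)=H_1^+$ too. Otherwise $\Sp(V_\infty)$ consists of the points $H_0^\pm$ for which $C_0^\pm$ is not compact. Clearly $\s[H_0^+]=s'$ and $\s[H_0^-]=s$. By Lemma \ref{Whitney}, $H_1^+$ is equivalent to the space $\{0\}\cup\{1/(i+1):i\in\N\}$ with the subset $\{0\}$. A full model over it is $\N^2$, with weight $2+i+j$ and position $1/(i+1)$. For the type $\mathcal I$, which is the normal topology, its space is $\Sigma$.

(2) Here $n=1$ and $Z_1$ is one point. The symbol has winding number $\pm1$ on $\{\xi>0\}$ and $0$ on $\{\xi<0\}$. The index is the difference of the two winding numbers, so it is $\pm1$, and it changes sign when $\Gamma$ is replaced by $-\Gamma$. Finally $\Gamma\approx-\Gamma$.

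(3) Let $g:S\to\Sp^{2d-1}$ be smooth, equal to $o$ outside a small ball and of degree one on it. The cone $\gamma=\{g>0\}$ is a finite union of locally closed sets, hence $\mathbf\Delta_2^0$. The map $g$ is a gauge for both $\gamma$ and $\gamma^c$, and $\ind(g)=\pm\operatorname{rank}E$ by the Atiyah--Singer formula. Proposition \ref{Invariant} and Lemma \ref{Basis} exclude a basis in all eight spaces.
\end{proof}

\end{document}
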